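# Distribution of Optimal Path Lengths in Scale-Free Networks with $2<\lambda<3$ at Every Disorder Strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the distribution of optimal path lengths in scale-free random graphs with degree exponent $2<\lambda<3$ and link weights $\exp(ar_i)$. The $r_i$ are uniform on $[0,1]$, and the disorder strength $a\ge1$ may depend on the size $N$ in any way. Simulations have suggested that this distribution is controlled by $Z=\ell_\infty/(ap_c)$, where $\ell_\infty$ is the length in strong disorder and $p_c$ is the percolation threshold. We prove that for the configuration model no dependence on $Z$ survives when $N\to\infty$ at fixed $Z$, and we find the law that holds instead. Up to an error bounded in probability, the length is an explicit compound Poisson variable, with mean proportional to $\ln\min(a,1/p_c)$, plus an explicit double logarithm. Whenever $a\to\infty$ the distribution is Gaussian in total variation. The path leaves the minimum spanning tree at $Z\sim\ln N$, but the distribution of its length changes only at $\ln Z\sim\sqrt{\ln N}$.

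## I. Introduction:

Transport through a communication or traffic network tends to follow the route of least total cost, called the optimal path. A standard model of heterogeneous costs gives link $i$ the weight $\tau_i=\exp(ar_i)$, with independent $r_i$ uniform on $[0,1]$. As $a\to\infty$ ("strong disorder") the optimal path becomes the path in the minimum spanning tree (MST).

The number of links of this path was studied in Refs. [1,2]. For its distribution, Kalisky, Braunstein, Buldyrev, Havlin and Stanley [3] proposed

$$P(\ell,N,a)\sim\frac1{\ell_\infty}\,G\!\left(\frac{\ell}{\ell_\infty},Z\right),\qquad Z=\frac{\ell_\infty}{ap_c}. \tag{1}$$

Their evidence was numerical. It included scale-free (SF) graphs with degree distribution $P(k)\sim k^{-\lambda}$ and $2<\lambda<3$, for which $p_c$ vanishes with $N$. Chen et al. [4] extended the proposal to other weight distributions.

Several rigorous results have appeared since. On the complete graph, Eckhoff et al. [5] proved a central limit theorem for disorder growing more slowly than $N^{1/3}$. Scaling limits of the MST are known for the complete graph [6] and for SF graphs with $3<\lambda<4$ [7]. For $2<\lambda<3$, the results known to us concern weight distributions that do not depend on $N$ [8–10]. The closest is Ref. [9], which for fixed $a$ places the length within $O(1)$ of $2\ln\ln N/|\ln(\lambda-2)|$. These results do not reach the crossover, where $a$ grows as a power of $N$.

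Here we ask what $P(\ell,N,a)$ is for $2<\lambda<3$ and arbitrary $a=a(N)$. We show that it is centered at

$$\bar\ell=\frac{2(\lambda-2)}{(3-\lambda)^2}\,\ln\min\!\left(a,\frac1{p_c}\right)+\frac{2}{|\ln(\lambda-2)|}\,\ln\!\left(1+\ln^+\frac1{ap_c}\right), \tag{2}$$

where $\ln^+x=\max(\ln x,0)$, and we determine its width and shape. It follows that Eq. (1) holds only in a degenerate sense: $G$ is a point mass that does not depend on $Z$.

Section II states the results. Section III explains and proves them, and Section IV summarizes.

## II. Scale-Free Graphs:

We use the configuration model, as described in Ref. [3]. The $N$ nodes have independent degrees with

$$P(k)=\mathrm{const}\cdot k^{-\lambda}\,[1+O(1/k)],\qquad P(0)=P(1)=0 .$$

Their stubs are paired uniformly at random, and loops and multiple links are kept. If the number of stubs is odd, an extra node of degree one is added.

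We call $r_i$ the *mark* of link $i$. Let $\gamma_a$ be the optimal path between nodes 1 and 2, and let $\ell_{\rm opt}$ be its number of links, with law $P(\ell,N,a)$. The proof shows that the two nodes are connected with probability tending to one. We allow $1\le a\le\infty$, where $\gamma_\infty$ is the MST path.

Put $\alpha=\lambda-2\in(0,1)$ and

$$p_c=N^{-\frac{1-\alpha}{1+\alpha}},\qquad p_*=\max\!\left(\frac1a,p_c\right),\qquad u=\ln\frac{p_*}{p_c},$$

$$\Lambda=\frac{2\alpha}{1-\alpha}\ln\frac1{p_*},\qquad h=\frac{2\ln(1+u)}{\ln(1/\alpha)} .$$

This $p_c$ is the order of the percolation threshold [11]. Let $X_\Lambda$ be the sum of a Poisson($\Lambda$) number of independent geometric variables, each equal to $g\ge1$ with probability $(1-\alpha)\alpha^{g-1}$. This is the Pólya–Aeppli law. The mean of $X_\Lambda+h$ is the $\bar\ell$ of Eq. (2), and its variance is

$$\sigma^2=\frac{2\alpha(1+\alpha)}{(1-\alpha)^3}\,\ln\frac1{p_*}.$$

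**Theorem 1.** *For every $\epsilon>0$ there is $C$ such that, for all large $N$ and all $a\in[1,\infty]$, the variables $\ell_{\rm opt}$ and $X_\Lambda$ can be coupled so that*

$$\mathbb P\big(|\ell_{\rm opt}-X_\Lambda-h|>C\big)\le\epsilon .$$

**Theorem 2.** *Let $\varphi$ be the standard normal density. If $a\to\infty$ with $N$, however slowly or quickly, then*

$$\sum_\ell\left|P(\ell,N,a)-\frac1\sigma\,\varphi\!\left(\frac{\ell-\bar\ell}{\sigma}\right)\right|\to0 .$$

**Theorem 3.** *$\mathbb P(\gamma_a=\gamma_\infty)\to1$ if $ap_c\to\infty$, and $\mathbb P(\gamma_a=\gamma_\infty)\to0$ if $ap_c\to0$.*

To compare with Eq. (1), let $A=2\alpha/(1-\alpha)^2$. At $a=\infty$ the center is $\ell_\infty=A\ln(1/p_c)$ and the variance is $\sigma_\infty^2=A\ln N$. In general $\bar\ell=\ell_\infty-Au+h$ and $u=\ln^+(Z/\ell_\infty)$. Substituting these into the theorems gives the following.

**Corollary.**

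(i) *If $Z$ is fixed, then $\gamma_a=\gamma_\infty$ with probability tending to one, and $\ell_{\rm opt}/\ell_\infty\to1$ in probability.*

(ii) *If $\ln^+Z=O(\sqrt{\ln N})$, then, with errors whose absolute sum over $\ell$ tends to zero,*

$$P(\ell,N,a)\simeq\frac1{\sigma_\infty}\,\varphi\!\left(\frac{\ell-\ell_\infty}{\sigma_\infty}+\sqrt A\,\frac{\ln^+Z}{\sqrt{\ln N}}\right). \tag{3}$$

(iii) *If $\ln a/\ln(1/p_c)\to\zeta\in[0,\infty]$, then $\ell_{\rm opt}/\ell_\infty\to\min(\zeta,1)$ in probability.*

Equation (3) replaces Eq. (1) for these graphs.

Finally, consider the simple graph obtained by deleting loops and keeping one randomly chosen link from each multiple link. Forbidding multiple links is known, in related models, to raise the percolation threshold to order $N^{-(3-\lambda)/2}$ [12]. Our law persists while $1/a$ stays polynomially above this value.

**Theorem 4.** *Fix $\delta>0$. For $1\le a\le N^{(3-\lambda)/2-\delta}$, Theorems 1 and 2 also hold for the simple graph, with $C$ depending on $\delta$.*

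## III. Discussion:

The mechanism is as follows. Near each endpoint, the optimal path follows invasion percolation through a sequence of bottlenecks whose marks decrease geometrically. This produces $X_\Lambda$. The sequence ends when the marks reach $p_*$. Either the two halves then meet, or all the relevant weights have become comparable and the path crosses the core of the network in about $h$ steps.

The link between optimal paths and invasion was established on the complete graph in Ref. [5]. The description of invasion on a tree by ponds and outlets is due to Refs. [13,14]. Gündlach and van der Hofstad [15] treated trees with infinite mean offspring and found the decay rate $(1-\alpha)^2/\alpha$ of the bottlenecks. Lemma 1 adapts their description to a stopped invasion. Climbing through layers of increasing degree is the usual argument for ultra-small distances (see Refs. [9,10]), and Lemma 5 uses truncated path counting as in Ref. [16]. The new work is to control the optimal path in the finite graph, uniformly in $a$ and to within $O(1)$ links.

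**Conventions.** Fix a small $\epsilon>0$. An event is *typical* if its probability is at least $1-O(\epsilon)$ for large $N$. Positive constants $C,c$ may depend on $P(k)$ and $\epsilon$, and may change between lines. We write $f\asymp g$ if $f/g$ lies between two such constants. Let $\Delta=N^{1/(1+\alpha)}=p_c^{-1/(1-\alpha)}$, the scale of the largest degree.

For fixed $N$ we have $\gamma_a=\gamma_\infty$ once $a$ is large enough, so we may assume $a<\infty$. Passing to subsequences, it suffices to treat two cases:

- **Case I:** $ap_c\to0$. Then $p_*=1/a$ and $u\to\infty$.
- **Case II:** $\liminf ap_c>0$. Then $p_*\asymp p_c$ and $h=O(1)$.

### A. Invasion on a tree

Consider a random tree with independent uniform marks. The root has $k$ children with probability $P(k)$. Every other node has $k$ children with probability $b_k=(k+1)P(k+1)/\langle k\rangle$. Fix a large number $M$, and call a non-root node with at least $M$ children a *hub*.

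Starting from the root, repeatedly add the link of smallest mark that leaves the current set, and stop when a hub is added. An added link is an *outlet* if its mark exceeds all marks added later. Let $w_1>\dots>w_J$ be the marks of the outlets.

Removing the outlets leaves the hub and $J$ trees, called *ponds*. Pond $j$ has *level* $w_j$, and its internal marks are below $w_j$. It has $\partial_j$ *boundary stubs*, the child stubs not used inside it. One of these carries outlet $j$, and the others carry marks above $w_j$. The *backbone* $\pi$, from the root to the hub, has $G_j$ nodes in pond $j$, so it has $|\pi|=\sum_jG_j$ links.

The *record* consists of the invaded nodes, their numbers of children, and the invaded links with their marks. Its probability density is

$$P(k_{\rm root})\prod_{v\ne{\rm root}}b_{k_v}\prod_j(1-w_j)^{\partial_j-1}. \tag{4}$$

Define, for $0\le q\le1$,

$$\phi(q)=1-\sum_{k<M}b_k(1-q)^k,\qquad m(q)=\frac{q\phi'(q)}{\phi(q)},\qquad s=\min(M,1/q).$$

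Let $\eta=\phi(0)\asymp M^{-\alpha}$ be the probability of being a hub. Since $\phi$ is concave, $w=q/\phi(q)$ is an increasing bijection of $[0,1]$. We use it to associate $q_j$ and $s_j$ with each level $w_j$.

Uniformly in $M$,

$$\phi\asymp s^{-\alpha},\qquad m\le\bar m<1,\qquad |m-\alpha|\le C\big[q^{1-\alpha}+(Mq)^{-\alpha}\big]. \tag{5}$$

To see this, let $\phi_\infty(q)=\sum_kb_k[1-(1-q)^k]$. Replacing $b_k$ by $(-1)^{k-1}\binom\alpha k$ in this sum gives $q^\alpha$, and $b_k$ differs from a multiple of these coefficients by $O(k^{-2-\alpha})$. Hence $\phi_\infty=c_0q^\alpha+O(q)$ and $q\phi_\infty'=\alpha c_0q^\alpha+O(q)$ for some $c_0>0$. Both $\phi-\phi_\infty$ and $q\phi_\infty'-q\phi'$ lie in $[0,\eta]$. This gives the first and third bounds. It also gives $m\le q\phi_\infty'/\phi_\infty$, which is below 1 by strict concavity and tends to $\alpha$ as $q\to0$.

In particular $w\le Cs^{\alpha-1}$, and $w\asymp s^{\alpha-1}$ when $q\ge1/M$.

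**Lemma 1.**

(a) *The variable $q_1$ has distribution function $\Phi(q)=1-\sum_kP(k)(1-q)^k$. Given $q_1$, the remaining $q_j$ form a Poisson process on $(0,q_1)$ of intensity $m(q)\,dq/q$. Given all levels, the ponds are independent, and $G_j=g$ with probability $(1-m)m^{g-1}$, where $m=m(q_j)$.*

(b) *Given the levels and the $G_j$, the mean of $\partial_1$ is at most $CG_1/q_1$. For $j\ge2$, the mean of $\partial_j$ is at most $CG_js_j$. If also $q_j\le1/2$, each backbone node of pond $j$ has at most $xs_j$ children with probability at most $Cx^{1-\alpha}$.*

(c) *Given the levels and the shapes of the ponds, the outlets are independent and uniform among the boundary stubs, and the internal marks of pond $j$ are uniform on $(0,w_j)$.*

*Proof.* Part (c) is read from Eq. (4).

Let $\theta$ be the probability that a non-root node is a hub or is joined to a descendant hub by marks below $w$. Then $\theta=\phi(w\theta)$, so $w\theta=q$.

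Sum Eq. (4) over ponds of level $w$ with $g$ backbone nodes. A child stub off the backbone (a *side stub*) either has mark above $w$ or leads to a cluster without hubs. Such a cluster is almost surely finite. The side stub therefore contributes $1-w+w(1-\theta)=1-q$. A backbone node then contributes $\sum_{k<M}kb_k(1-q)^{k-1}=\phi'(q)$, and an internal backbone link contributes $w$.

Since $m=w\phi'$ and $dw=(1-m)\,dq/\phi$, the total is

$$\phi'\,m^{g-1}\,dw=(1-m)m^{g-1}\,d\ln\phi(q).$$

In the first pond, one factor $\phi'$ becomes $\Phi'$. The hub contributes $\phi(0)$. The levels thus have density

$$d\Phi(q_1)\,\frac{\phi(0)}{\phi(q_1)}\prod_{j\ge2}d\ln\phi(q_j),$$

which proves (a).

In the same sum, a non-root backbone node has $k<M$ children with probability $kb_k(1-q)^{k-1}/\phi'(q)$. For $q\le1/2$ we have $\phi'\asymp s^{1-\alpha}$. This gives the lower tail in (b) and a mean of at most $Cs$. The mean decreases with $q$, so that bound holds for all $q$. For the root the mean is at most $C/q$.

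Each side stub is, independently, a boundary stub with probability $(1-w)/(1-q)$. It produces $m$ new side stubs on average, so its expected total progeny is at most $1/(1-\bar m)$. This proves (b). ∎

We need three consequences. First, the invaded non-root nodes have independent numbers of children, and the invasion stops at the first hub. By Wald's identity, Markov's inequality and Lemma 1(a), typically

$$\#\{\text{nodes}\}\le CM^\alpha,\qquad \#\{\text{stubs}\}\le CM,\qquad c\le q_1\le w_1\le1-c, \tag{6}$$

with constants independent of $M$.

Second, suppose that $M^{1-\alpha}\asymp1/p_*$, as will be the case. The levels $w_2,w_3,\dots$ have intensity

$$\frac m{1-m}\,\frac{dw}w=\frac{\phi'\,dw}{1-m}\le C\min\!\left(\frac1w,\frac1{p_*}\right)dw. \tag{7}$$

Taking expectations shows that typically

$$\sum_j\frac{G_j}{1+w_j/p_*}\le C. \tag{8}$$

Third, the pairs $(q_j,G_j)$, $j\ge2$, have intensity $(1-m)m^{g}\,dq/q$ on $q<q_1$. Couple them by thinning with a Poisson process of intensity $(1-\alpha)\alpha^g\,dq/q$ on $1/M<q<1$. By Eq. (5), the expected sum of $g$ over points belonging to only one of the two processes is at most

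$$C\int_{1/M}^1|m-\alpha|\frac{dq}q+C\ln\frac{\phi(1/M)}{\phi(0)}+C\ln\frac1{q_1}\le C+C\ln\frac1{q_1} .$$

Moreover $\alpha\ln M=\Lambda/2+O(1)$. For two independent records there is therefore a coupling under which typically

$$\big|\,|\pi_1|+|\pi_2|-X_\Lambda\big|\le C. \tag{9}$$

### B. Planting two invasions in the graph

Define a second law $\mathbb Q$ on marked graphs as follows.

1. Draw two independent records, rooted at nodes 1 and 2, with hubs $o_1,o_2$. Their nodes and links are *planted*.
2. Give the $n$ non-root planted nodes distinct random labels. At each of them, choose uniformly which stub points to the parent.
3. Give all other nodes independent degrees with law $P(k)$, fixing parity as before. Pair the remaining (*free*) stubs uniformly.
4. Give each free stub of pond $j$ the *threshold* $w_j$, and all other free stubs the threshold 0. Draw each new mark uniformly on $(t,1)$, where $t$ is the larger threshold of its two stubs.

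If the records do not fit into $N$ nodes, which is atypical, use any fixed graph.

**Lemma 2.** *There is $\kappa=\kappa(\epsilon)>0$ such that, for $M\le\kappa\Delta$ and large $N$, the total variation distance between $\mathbb Q$ and the true law $\mathbb P$ is $O(\epsilon)$.*

*Proof.* Running the two invasions in a graph drawn from $\mathbb Q$ reproduces the planted records, so each graph arises in only one way. Let $S$ be the total number of stubs. From Eq. (4) and $b_{k-1}/k=P(k)/\langle k\rangle$,

$$\frac{d\mathbb Q}{d\mathbb P}=\frac{(S-1)(S-3)\cdots(S-2n+1)}{\langle k\rangle^n\,(N-2)(N-3)\cdots(N-n-1)}\cdot\frac{\prod_{\text{free stubs}}(1-t)}{\prod_{\text{new links}}(1-t)} .$$

The last fraction is at most 1. Under $\mathbb Q$, typically $n\le CM^\alpha$ and $S\le\langle k\rangle N+C\Delta$, by Eq. (6) and the stable limit theorem for sums of degrees. On this event the density is at most $\exp(CM^\alpha\Delta/N)\le\exp(C\kappa^\alpha)$. Choose $\kappa$ so that this is at most $1+\epsilon$. ∎

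We now work under $\mathbb Q$, and condition on the records and degrees. Typically the unplanted degrees $d$ satisfy

$$\#\{d\ge x\}\le CNx^{-1-\alpha}\qquad(x>0), \tag{10}$$

$$\#\{x\le d\le4x\}\ge cNx^{-1-\alpha}\qquad(x_0\le x\le\kappa_0\Delta), \tag{11}$$

for a constant $x_0$ and a small $\kappa_0(\epsilon)$. Equation (10) follows from Daniels' identity [17]: the empirical distribution function $F_N$ of uniform variables satisfies $\mathbb P(\sup_tF_N(t)/t\ge C)=1/C$. Equation (11) follows from Chebyshev's inequality on dyadic intervals, whose failure probabilities sum to $O(\kappa_0^{1+\alpha})$.

There are $S'\sim\langle k\rangle N$ free stubs, and $\langle k\rangle>2$. Hence $k\le N$ prescribed disjoint pairs of free stubs are links with marks below $p_1,\dots,p_k$ with probability at most $\prod_i(Cp_i/N)$. Summing over stubs with Eq. (10) gives the following **counting rule**, for some constant $C_0$. In the expected number of self-avoiding paths with marks below $p$:

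- a step through an unplanted node of degree at most $L$ costs a factor $C_0pL^{1-\alpha}$;
- a last step to an unplanted node of degree above $L$ costs $C_0pL^{-\alpha}$;
- a last step to a free planted stub costs $CpM/N$.

### C. Paths outside the ponds

The next lemma fixes $M$ for the rest of the proof.

**Lemma 3.** *One can choose $M$, with $M^{1-\alpha}\asymp1/p_*$ and Lemma 2 applicable, so that the following is typical. In Case I the hubs are joined by a path of weight at most $h+C$. In Case II they are joined by a path of two links with marks below $Cp_c$.*

*Proof.* We use a second moment bound. Take disjoint layers of nodes $V_0=\{o_1\},V_1,\dots,V_T=\{o_2\}$, with $T=O(\ln\ln N)$. On each node of $V_l$, reserve $D_l$ incoming and $D_l$ outgoing free stubs of threshold 0. Let $Y$ count the paths whose $l$th link joins an outgoing stub of $V_l$ to an incoming stub of $V_{l+1}$ and has mark below $p_l$. Put

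$$E_{ij}=\prod_{l=i}^{j}|V_l|\;\prod_{l=i}^{j-1}\frac{D_lD_{l+1}p_l}{S'} .$$

Any $k\le2T$ disjoint pairs are links with probability $(1+o(1))S'^{-k}$, so $\mathbb EY\sim E_{0T}$.

Sort pairs of paths by their common links. A maximal run of common links from $V_i$ to $V_j$ divides the bound $E_{0T}^2$ by $E_{ij}$, and different runs occupy different layers. Thus

$$\frac{\mathbb EY^2}{(\mathbb EY)^2}\le(1+o(1))\prod_{i<j}\left(1+\frac1{E_{ij}}\right).$$

Suppose that

$$E_{ij}\ge\beta_i\cdots\beta_{j-1}\quad\text{for all }i<j,\qquad\text{with}\quad\sum_l1/\beta_l\le\epsilon. \tag{12}$$

Then $\sum_{i<j}1/E_{ij}\le2\epsilon$, and Chebyshev's inequality shows that typically $Y\ge\mathbb EY/2>0$. Below, $D_l$ is always half the guaranteed number of free stubs, rounded down.

In Case II take $M=\kappa\Delta$, and let $V_1$ be one unplanted node of degree at least $\kappa_0\Delta$. Since $p_c\Delta^2/N=1$, Eq. (12) holds when $p_0=p_1$ is a large multiple of $p_c$.

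In Case I take a large constant $K$ and set

$$M_k=a^{1/(1-\alpha)}\exp\!\left[K\left(\alpha^{-k}+k+\frac1{1-\alpha}\right)\right],\qquad M=M_0 .$$

Let $L=\kappa_0\Delta$, and let $k^*$ be the last index with $M_k\le L/10$. For $1\le k\le k^*$, split the unplanted nodes with degree in $[M_k,4M_k]$ into two halves. The layers ascend from $o_1$ through the first halves, pass through a single node with degree in $[L,4L]$, and descend through the second halves to $o_2$.

For the two links between rung $k$ and the rung above it, use the bound $2^{-k}/a$ on the mark. By Eq. (11), the factor $DD'|V|p/S'$ gained in an upward step from rung $k$ is at least

$$\beta=c\,2^{-k}M_kM_{k+1}^{-\alpha}/a=c\,2^{-k}e^{K(1-\alpha)(k+1)},$$

with $c$ independent of $K$. This includes $k=k^*$, because $L<10M_{k^*+1}$. The top layer is a single node, so $E_{ij}$ factorizes there into two upward runs. Hence Eq. (12) holds for large $K$.

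The resulting path has weight at most $2\sum_{k\le k^*}\exp(2^{-k})\le2k^*+C$. Finally, $M_{k^*}\le\Delta$ gives $K\alpha^{-k^*}\le u/(1-\alpha)$, so $2k^*\le h$ for large $K$. ∎

The next lemma says that avoiding a high outlet is expensive.

**Lemma 4.** *For a large constant $K_1$ the following is typical. For every pond of level $w\ge K_1p_*$, every self-avoiding path that starts with a free stub of that pond and ends at a planted node contains a mark above $w+\sqrt{wp_*}$.*

*Proof.* Define $L$ by $2wC_0L^{1-\alpha}=1/2$. Cut a violating path at the first node after its start that is planted or has degree above $L$.

Because of the threshold, its first mark is below $w+\sqrt{wp_*}$ with probability at most $\sqrt{wp_*}/(1-w_1)$. Its other marks are below $2w$, so each intermediate node costs a factor $1/2$. The expected number of cut paths is therefore at most

$$C\,\partial\,\sqrt{wp_*}\,\big(L^{-\alpha}+M/N\big).$$

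Here $L^{-\alpha}\le Cw^{\alpha/(1-\alpha)}\le Cs^{-\alpha}$ and $M/N\le M^{-\alpha}\le s^{-\alpha}$. Also $s^{-\alpha}\le C/(sw)$. The bound is thus at most $C(\partial/s)\sqrt{p_*/w}$.

Sum over ponds with $w\ge K_1p_*$ and average over the records, using Lemma 1(b), $q_1\ge c$ and Eq. (7). The result is at most $CK_1^{-1/2}$. ∎

**Lemma 5.** *In Case I the following is typical. For every $y>0$, every path between the two planted trees with marks at most $y/a$ has at least $h-C(1+y)$ links.*

*Proof.* It suffices to consider integers $y\ge1$ and paths whose interior nodes are unplanted. Put $p=y/a$. Let $L_0=CM$ bound the number of planted stubs, and define

$$L_k^\alpha=C_0\,p\,L_{k-1}\,2^{k+y}/\epsilon .$$

By induction, $L_0\prod_{l\le k}(C_0pL_l^{1-\alpha})\le L_k$.

Consider paths from one tree through unplanted nodes, in which the $l$th node has degree at most $L_l$ for $l<k$ and the $k$th node has degree above $L_k$. Their expected number is at most $L_{k-1}C_0pL_k^{-\alpha}=\epsilon2^{-k-y}$. Summing over $k$, $y$ and both trees shows that typically no such path exists.

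Solving the recursion gives $L_k\le a^{1/(1-\alpha)}\exp(C_1y\alpha^{-k})$ for some $C_1\ge1$. Let $\bar k$ be the largest integer with $4C_1y\alpha^{-\bar k}\le u$.

Take a connecting path with $k+k'$ interior nodes, where $k,k'\le\bar k$. Apply the degree bounds to the first $k$ nodes from one end and to the other $k'$ from the other end. The expected number of such paths is at most

$$CpL_kL_{k'}/N\le Cy\,e^{u/2}\,a^{\frac{1+\alpha}{1-\alpha}}/N\le Cy\,e^{-u/2}.$$

Only $y\le u$ and $O(\ln u)$ lengths need to be considered, so the sum tends to zero. Hence typically every connecting path has more than $2\bar k\ge h-C(1+y)$ links. ∎

**Lemma 6.** *Fix $K_2,c_2>0$. Let $U$ be the union of all self-avoiding paths with marks at most $K_2p_c$ whose two endpoints have degree at least $c_2\Delta$. Typically $U$ has at most $C$ links.*

*Proof.* We work under $\mathbb P$, as Lemma 2 allows. There Eq. (10) applies to all nodes. The $i$th largest degree is then at most $C\Delta i^{-1/(1+\alpha)}$, and the possible endpoints carry at most $C\Delta$ stubs.

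Since $p_c\Delta^2/N=1$, the expected number of such paths with $k$ interior nodes is at most

$$C^{k+1}\sum_{i_1,\dots,i_k\text{ distinct}}(i_1\cdots i_k)^{-2/(1+\alpha)} .$$

As $2/(1+\alpha)>1$, we can choose $I$ with $C\sum_{i>I}i^{-2/(1+\alpha)}\le1/2$. At most $I$ of the indices are at most $I$, so the expression is $O((k+1)^I2^{-k})$. Multiply by $k+1$, sum over $k$, and apply Markov's inequality. ∎

### D. The optimal path

**Proposition 7.** *There is a constant $C_*$ such that the following is typical. From node $i=1,2$, the path $\gamma_a$ follows $\pi_i$ through all outlets of level above $C_*p_*$, reaching a node $v_i^*$. Between $v_1^*$ and $v_2^*$ it has $h+O(1)$ links, all with marks at most $C_*p_*$.*

*Proof.* By Lemma 3, nodes 1 and 2 are connected. From each end of $\gamma_a$, remove the longest initial part of $\pi_i$ that $\gamma_a$ follows and that ends with an outlet. This part may be empty. Call the remainder $\gamma'$.

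Each endpoint of $\gamma'$ is a hub or the entry node of a pond. Let $xp_*$ be the larger level of these ponds, counting a hub as level 0. Let $yp_*$ be the largest mark on $\gamma'$.

The path $\gamma'$ must leave such a pond. Its first exit is not the outlet, since a pond is a tree and the removed part was maximal. So it exits by a free stub. The thresholds and Lemma 4 give

$$y\ge x,\qquad\text{and}\qquad y>x+\sqrt x\quad\text{if }x\ge K_1. \tag{13}$$

Compare $\gamma'$ with the route that follows the remaining parts of the two backbones and the path of Lemma 3. By Eq. (8), these parts of the backbones have at most $C(1+x)$ links. Their marks are at most $xp_*$.

In Case I, $ap_*=1$ and every weight is at least 1. Lemma 5 and optimality give

$$e^y+h-C(1+y)\le\text{weight}(\gamma')\le C(1+x)e^x+h+C. \tag{14}$$

In Case II, with $b=ap_*\ge1$, optimality gives

$$e^{by}\le C(1+x)e^{bx}+2e^{Cb}.$$

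In both cases, using $x\le y$,

$$y\le\max(x,C)+\ln[C(1+y)].$$

If $y$ were large, this would force $x\ge y/2$ and $y-x\le\ln[C(1+y)]$. That contradicts Eq. (13). Hence $x\le y\le C_*$ for some constant $C_*$, which proves the statements about outlets and marks.

It remains to count links. By Eq. (8), the parts of the backbones beyond $v_i^*$ have at most $C$ links. In Case I, Lemma 5 gives $|\gamma'|\ge h-C$, and Eq. (14) gives $|\gamma'|\le\text{weight}(\gamma')\le h+C$.

In Case II, $v_i^*$ is a hub or the entry node of a pond of level at most $C_*p_*$. Such a pond has $s\asymp\Delta$. By Lemma 1(b), typically both $v_i^*$ have degree at least $c\Delta$. The path between them then lies in a set $U$ as in Lemma 6, and so has $O(1)$ links. ∎

**Proof of Theorem 1.** Proposition 7 and Eq. (8) give $\ell_{\rm opt}=|\pi_1|+|\pi_2|+h+O(1)$, typically under $\mathbb Q$. Apply Eq. (9) and Lemma 2. The constant can be taken uniform in $a$, because any sequence of counterexamples would have a subsequence in Case I or Case II. ∎

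### E. The Gaussian shape

**Proof of Theorem 2.** Now $M\to\infty$ and $p_*\to0$. Write $d_{\rm TV}$ for the total variation distance between laws. We first show that

$$d_{\rm TV}(\ell_{\rm opt},\ell_{\rm opt}+1)\to0. \tag{15}$$

Call a pond *balanced* if a fraction at least $c$ of its boundary stubs lies on its entry node, and a fraction at least $c$ lies on the children of that node within the pond. We claim that there are $c,q^\circ>0$ with the following property. For any fixed $q'>0$ and large $N$, a pond $j\ge2$ with $q'\le q_j\le q^\circ$ is balanced with probability at least $c$.

Indeed, Eq. (5) gives $m\ge\alpha/2$ in this range, so $G_j=2$ with probability bounded below. Given $G_j=2$, Lemma 1(b) shows that with probability at least $3/4$ both backbone nodes have at least $c'/q_j$ children and $\partial_j\le C/q_j$. Each of their side stubs is independently a boundary stub with probability at least $1/2$. Chebyshev's inequality proves the claim for small $q^\circ$.

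Let $\mathcal I$ be the set of ponds of the first record with $q_j\ge q'$. By Lemma 1(a), the number of balanced ponds in $\mathcal I$ tends to infinity in probability when $N\to\infty$ and then $q'\to0$.

Delete the ponds in $\mathcal I$. Let $R$ be the length of the optimal path in the remaining graph from the far end of their last outlet to node 2, with $R=0$ if there is none. Every link leaving these ponds has mark at least $q'>C_*p_*$. By Proposition 7, typically $\gamma_a$ crosses them along the backbone and does not return. Thus

$$\ell_{\rm opt}=\sum_{j\in\mathcal I}G_j+R .$$

Under $\mathbb Q$, the law of the remaining graph does not depend on which boundary stubs of the deleted ponds carry the outlets. By Lemma 1(c), given the levels, the shapes and $R$, the $G_j$ with $j\in\mathcal I$ are independent.

For a balanced pond, the conditional law of $G_j$ is a mixture that gives weight $2c$ to a fair choice between 1 and 2. The sum therefore contains an independent Binomial($\xi,1/2$) term, where $\xi$ counts the ponds that use this component. Shifting such a binomial by one changes its law by at most $(1+\xi)^{-1/2}$. Letting $N\to\infty$, then $q'\to0$, then $\epsilon\to0$ proves Eq. (15).

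Put $X'=X_\Lambda+\lfloor h\rfloor$. The local limit theorem for sums of independent aperiodic integer variables with finite variance shows that $X'$ obeys the conclusion of Theorem 2. In particular $d_{\rm TV}(X',X'+1)\to0$.

Let $W$ be independent and uniform on $\{1,\dots,k\}$. Theorem 1 gives

$$d_{\rm TV}(\ell_{\rm opt}+W,X'+W)\le\epsilon+(C+1)/k .$$

For fixed $k$, adding $W$ changes each of the two laws by $o(1)$. Letting $k\to\infty$ and then $\epsilon\to0$ gives $d_{\rm TV}(\ell_{\rm opt},X')\to0$. ∎

### F. Comparison with the minimum spanning tree

**Proof of Theorem 3.** Suppose $ap_c\to\infty$. In Case II with $p_*=p_c$, none of the typical events used above involves $a$. Proposition 7 therefore holds simultaneously for all $a'\ge a$. All the paths $\gamma_{a'}$ agree outside $U$, and inside $U$ each is the lightest path from $v_1^*$ to $v_2^*$.

Under $\mathbb P$, given the set of links with marks at most $K_2p_c$, their marks are independent and uniform on $[0,K_2p_c]$. Since $|U|\le C$, typically any two marks in $U$ differ by at least $cp_c$.

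For large $N$ we have $e^{acp_c}>|U|$. Of two paths in $U$, the heavier is then the one containing the largest mark not common to both. This rule does not depend on $a'\ge a$, so $\gamma_a=\gamma_\infty$.

Now suppose $ap_c\to0$, and count links with marks at most $1/a$. By Lemma 1(c), the conditional expected number on a backbone is at most $\sum_jG_j\min(1,p_*/w_j)$, which is bounded by Eq. (8). By Proposition 7, $\gamma_a$ typically has at most $h+C=O(\ln u)$ such links.

For $\gamma_\infty$, use the planting of Case II. This path typically contains all outlets with levels between $Cp_c$ and $\min(c,1/a)$. In this range their intensity is at least $c\,dw/w$, by Eqs. (5) and (7). So $\gamma_\infty$ typically has at least $cu$ links with marks at most $1/a$. Since $u\to\infty$, the two paths differ. ∎

### G. Simple graphs

**Proof of Theorem 4.** We are in Case I, with $M^2=o(N)$. With probability $1-O(M^2/N)$, no link joins two free planted stubs, and then all planted links survive. Lemmas 4 and 5 remain true in any subgraph. Only Lemma 3 needs to be modified.

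Take $L=N^{(1-\delta)/2}$ in its proof, so that $M=o(L)$. Fix an integer $r\ge4/\delta$. Replace the single top node by $r+1$ layers of equal size, formed from the nodes with degree in $[L,4L]$. Require marks below $1/a$ on the $r$ new links. This adds $O(1)$ to the weight.

Each new step gains a factor at least $cL^{1-\alpha}/a\ge N^{\delta/2}$, in either direction. Assign these links $\beta=N^{\delta/4}$. For a run that crosses all the top layers, the factorization of $E_{ij}$ loses a factor equal to the size of one layer, which is at most $N$. The spare factor $N^{r\delta/4}\ge N$ compensates for it. So Eq. (12) holds, and typically $Y\ge\mathbb EY/2$.

All nodes on the counted paths have degree at most $4L$. The expected number of these paths containing a multiple link is therefore at most $CT(L^2/N)\,\mathbb EY=o(\mathbb EY)$. Typically one path survives. The proofs of Proposition 7 and Theorems 1 and 2 now apply unchanged. ∎

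## IV. Summary and Conclusions:

For the configuration model with $2<\lambda<3$, we have determined the optimal path length to within $O(1)$ links at every disorder strength $a\ge1$. We have also determined its distribution in total variation whenever $a\to\infty$. The single crossover at $Z\sim1$ proposed in Ref. [3] is replaced by three:

- The path departs from the MST at $Z\sim\ln N$.
- The distribution shifts by its own width at $\ln Z\sim\sqrt{\ln N}$.
- The typical length changes at leading order at $\ln Z\sim\ln N$.

The reason is that the strong disorder path has only $O(1)$ links in the critical window. The rest of its length is spread evenly over the logarithmic scales of the mark.

These results are asymptotic. In the simulations of Ref. [3] for $\lambda=2.5$, $1/p_c$ is below 50, and $\ell_\infty$ grows by about 2.2 per unit of $\ln N$, against our limiting value $4/3$. We have not determined whether this difference comes from finite size or from the treatment of multiple links. For simple graphs, our proof does not cover $a$ near or above $N^{(3-\lambda)/2}$, a range that includes fixed $Z$. Our results do not bear on Eq. (1) for Erdős–Rényi graphs or for $\lambda\ge3$.

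## References

[1] L. A. Braunstein, S. V. Buldyrev, R. Cohen, S. Havlin and H. E. Stanley, Phys. Rev. Lett. **91**, 168701 (2003).

[2] S. Sreenivasan, T. Kalisky, L. A. Braunstein, S. V. Buldyrev, S. Havlin and H. E. Stanley, Phys. Rev. E **70**, 046133 (2004).

[3] T. Kalisky, L. A. Braunstein, S. V. Buldyrev, S. Havlin and H. E. Stanley, *Scaling of optimal path lengths distribution in complex networks*, arXiv:cond-mat/0508039.

[4] Y. Chen, E. López, S. Havlin and H. E. Stanley, Phys. Rev. Lett. **96**, 068702 (2006).

[5] M. Eckhoff, J. Goodman, R. van der Hofstad and F. R. Nardi, *Long paths in first passage percolation on the complete graph I, II*, arXiv:1512.06152 and arXiv:1512.06145.

[6] L. Addario-Berry, N. Broutin, C. Goldschmidt and G. Miermont, Ann. Probab. **45**, 3075 (2017).

[7] S. Bhamidi and S. Sen, *Geometry of the minimal spanning tree in the heavy-tailed regime: new universality classes*, arXiv:2009.10696.

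[8] S. Bhamidi, R. van der Hofstad and G. Hooghiemstra, *First passage percolation on random graphs with finite mean degrees*, arXiv:0903.5136.

[9] E. Baroni, R. van der Hofstad and J. Komjáthy, *Tight fluctuations of weight-distances in random graphs with infinite-variance degrees*, arXiv:1609.07269.

[10] E. Adriaans and J. Komjáthy, *Weighted distances in scale-free configuration models*, arXiv:1709.09481.

[11] S. Dhara, R. van der Hofstad and J. S. H. van Leeuwaarden, *Critical percolation on scale-free random graphs: New universality class for the configuration model*, arXiv:1909.05590.

[12] S. Bhamidi, S. Dhara and R. van der Hofstad, *Multiscale genesis of a tiny giant for percolation on scale-free random graphs*, arXiv:2107.04103.

[13] O. Angel, J. Goodman, F. den Hollander and G. Slade, Ann. Probab. **36**, 420 (2008).

[14] L. Addario-Berry, S. Griffiths and R. J. Kang, *Invasion percolation on the Poisson-weighted infinite tree*, arXiv:0912.0335.

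[15] R. Gündlach and R. van der Hofstad, *Invasion percolation on power-law branching processes*, arXiv:2208.07827.

[16] S. Dereich, C. Mönch and P. Mörters, Adv. Appl. Probab. **44**, 583 (2012).

[17] H. E. Daniels, Proc. R. Soc. London A **183**, 405 (1945).
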